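\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sltr}{\mathfrak{sl}_3}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\zz}{\mathcal Z}
\newcommand{\kb}{\mathbf k}
\newcommand{\jb}{\mathbf j}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Coinvariants and interpolation]
{Spaces of coinvariants and interpolation:\\
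a short proof of the $\slth$ character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Kedem, Loktev and Miwa expressed the characters of a family
of $\slth$ spaces of coinvariants through level-restricted Kostka
polynomials. Their proof rests on a presentation of $\sltr$ fusion products
by generators and relations. We give a shorter proof of the same formula,
which stays within $\slt$ and needs no presentation. The fusion filtration
is identified with the filtration by degree on the functions on a finite
set, and this degree is computed by Newton interpolation.
\end{abstract}
\maketitle

\section{Introduction}

Many $q$-analogs of multiplicities in representation theory are Hilbert
polynomials of filtered spaces. The dimension of such a space is usually
easy to find. The difficulty is to decide in which step of the filtration
a given vector lies. The fusion product of Feigin and Loktev \cite{FL} is a
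typical example, and so are the spaces of coinvariants related to it in
\cite{FJKLM1}.

Let $L$ be the integrable $\slth$-module of level $k$ and highest weight
$l$, placed at infinity. Choose distinct points $z_1,\dots,z_N\in\C$ and
integers $1\le k_p\le k$. Attach to $z_p$ the reducible $\slt$-module
$V_0\oplus\dots\oplus V_{k_p}$, where $\dim V_j=j+1$. These data define a
right ideal $Y\subset U(\slt[t])$ and a filtered space of coinvariants
$L/YL$. The main theorem of Feigin, Jimbo, Kedem, Loktev and Miwa
\cite[Theorem 3.1]{FJKLM2} states that
\begin{equation}\label{main}
\ch_{q,z}\gr (L/YL)=\sum_{\mu\subset\lambda}
z^{|\mu|}F_{\lambda,\mu}(q)\,K^{(k)}_{l,\mu}(q).
\end{equation}
Here $\lambda$ is the partition conjugate to $(k_1,\dots,k_N)$,
$F_{\lambda,\mu}$ is a product of $q$-binomial coefficients and a power of
$q$, and $K^{(k)}_{l,\mu}$ is the level-restricted Kostka polynomial.

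The proof in \cite{FJKLM2} changes the cyclic vector so as to replace the
reducible modules by symmetric tensors of $\sltr$. Following \cite{FF}, it
then finds relations in their fusion product, describes the dual of the
algebra defined by these relations, and constructs two maps between such
algebras. A count of dimensions shows that the relations are complete and
that the maps form an exact sequence. The same method is used for other
coinvariants in \cite{FJLM}.

Our purpose is to prove \eqref{main} without these steps. The tensor product
of the reducible modules is a direct sum of tensor products of irreducible
ones, so the exact sequence is already present, and split, before we pass to
graded spaces. One of its two maps is obviously compatible with the
filtrations. The other is multiplication by a polynomial of degree $m$, and
all we need is that it raises the degree of every function on a certain
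finite set by exactly $m$. On a Cartesian grid this is evident. We reduce
to that case by multiplying by Vandermonde determinants
(Proposition~\ref{degree}).

Several ingredients come from earlier work. The shape of the recursion,
including the choice of a largest $k_p$, is that of \cite{FF,FJKLM2}, and
the final comparison of dimensions is that of \cite{FJKLM2}. Functions on
the rearrangements of a word were studied by Garsia and Procesi \cite{GP},
and Kedem \cite{K} connected them with fusion products of symmetric tensors.
Reduction of polynomials on a grid, also after multiplication by a
Vandermonde determinant, is a standard tool of the polynomial method
\cite{A}. Products of Vandermonde determinants generate the harmonics of the
Garsia--Procesi rings \cite{BG} (see also \cite{RYZ}), and Carlsson and Chou
\cite{CC} study these rings by mapping them to tensor products of
coinvariant algebras. Proposition~\ref{degree} is a relative of these
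descriptions. It allows different variables to range over different sets,
which is what makes a direct induction possible. A comparison of the fusion
filtration with a dual one also appears in \cite{KM}, where it is deduced
from the $n!$ theorem.

Like \cite{FJKLM2}, we use the case of irreducible modules
\cite[Theorem 4.1]{FJKLM1}. We include its proof, for which we claim no
novelty, so that our derivation of \eqref{main} assumes no result of
\cite{FJKLM1,FJKLM2}. We do not reprove the presentation of fusion products
given in \cite{FJKLM2}.

The text is organized as follows. Section~\ref{sec:2} treats the
interpolation problem. In Section~\ref{sec:3} we deduce \eqref{main} and the
alternating sum formula. The Appendix contains the irreducible case.

\section{Degree of functions on a finite set}\label{sec:2}

For a finite set $\Omega\subset\C^n$ and $P\in\C[x_1,\dots,x_n]$, let
$\deg_\Omega P$ be the least total degree of a polynomial which agrees with
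$P$ on $\Omega$. It is $-\infty$ if $P$ vanishes on $\Omega$, in particular
if $\Omega$ is empty. Every function on $\Omega$ is the restriction of a
polynomial.

\subsection{Grids}
A grid is a product $\Gamma=\Gamma_1\times\dots\times\Gamma_n$ of finite
subsets of $\C$.

\begin{lem}\label{grid}
Let $\zeta\in\Gamma_i$, and let $\Gamma'$ be the grid obtained by deleting
$\zeta$ from $\Gamma_i$. Then
$\deg_\Gamma\bigl((x_i-\zeta)P\bigr)=\deg_{\Gamma'}P+1$.
\end{lem}

\begin{proof}
We may assume $\Gamma'\ne\emptyset$. Call a polynomial reduced for $\Gamma$
if its degree in each $x_j$ is less than $|\Gamma_j|$. A function on
$\Gamma$ has a unique reduced representative. This representative has the
least total degree, because taking the remainder modulo
$\prod_{\gamma\in\Gamma_j}(x_j-\gamma)$ does not raise the total degree.
If $\bar P$ is the reduced representative of $P$ on $\Gamma'$, then
$(x_i-\zeta)\bar P$ is that of $(x_i-\zeta)P$ on $\Gamma$.
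\end{proof}

\subsection{Bounded multiplicities}
Fix a set $\zz=\{z_1,\dots,z_N\}$ of $N$ distinct complex numbers. For
$\kb=(k_1,\dots,k_N)\in\Z_{\ge0}^N$ and subsets $Z_1,\dots,Z_n\subset\zz$,
put
\[
\Omega=\Omega(\kb;Z_1,\dots,Z_n)
=\{x\in Z_1\times\dots\times Z_n\mid
\text{each $z_p$ occurs at most $k_p$ times in $x$}\}.
\]
To each $c\in\Z_{>0}^n$ we attach a grid and a product of Vandermonde
determinants,
\[
\Gamma_c=\prod_{i=1}^n\{z_p\in Z_i\mid k_p\ge c_i\},
\qquad
\Delta_c=\prod_{i<j,\ c_i=c_j}(x_i-x_j),
\]
and we define
\[
\delta(P)=\max_c\,\bigl(\deg_{\Gamma_c}(\Delta_cP)-\deg\Delta_c\bigr).
\]
Suppose that $z_p$ occurs more than $k_p$ times in $x\in\Gamma_c$. The
labels $c_i$ of these positions lie in $\{1,\dots,k_p\}$, so two of them
coincide and $\Delta_c(x)=0$. Thus $\Delta_c$ vanishes on
$\Gamma_c\setminus\Omega$. It follows that $\delta(P)$ depends only on the
restriction of $P$ to $\Omega$, and that
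\begin{equation}\label{easy}
\delta(P)\le\deg_\Omega P,
\qquad
\delta(P-Q)\le\max\bigl(\delta(P),\delta(Q)\bigr).
\end{equation}

We call $z_p$ \emph{maximal} in a subset $Z\subset\zz$ if $z_p\in Z$ and
$k_p\ge k_r$ for all $z_r\in Z$.

\begin{lem}\label{factor}
Let $z_p$ be maximal in $Z_i$, and define $\delta'$ in the same way as
$\delta$, with $Z_i$ replaced by $Z_i\setminus\{z_p\}$. Then
$\delta\bigl((x_i-z_p)P\bigr)=\delta'(P)+1$.
\end{lem}

\begin{proof}
The $i$-th factor of each $\Gamma_c$ either is empty or contains $z_p$.
In the first case $c$ contributes $-\infty$ to both sides. In the second,
apply Lemma~\ref{grid} to $\Delta_cP$.
\end{proof}

\subsection{The degree formula}

\begin{prop}\label{degree}
If $Z_1\subset Z_2\subset\dots\subset Z_n$, then $\deg_\Omega P=\delta(P)$
for all $P$.
\end{prop}

\begin{proof}
By \eqref{easy} it suffices to show that $\deg_\Omega P\le\delta(P)$. This
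is clear if $n=0$ or $\Omega=\emptyset$. Otherwise we use induction on
$\sum_i|Z_i|$. Choose $z_p$ maximal in $Z_1$. Then $k_p\ge1$, and $\Omega$
is the disjoint union of $\Omega'$ and $\{z_p\}\times\Omega''$, where
\[
\Omega'=\Omega(\kb;Z_1\setminus\{z_p\},Z_2,\dots,Z_n),
\qquad
\Omega''=\Omega(\kb-\eb_p;Z_2,\dots,Z_n)
\]
and $\eb_p$ is the $p$-th unit vector. The induction hypothesis applies to
both sets. We mark the objects attached to them by one or two primes.

\emph{First step.} We show that $P''=P(z_p,x_2,\dots,x_n)$ satisfies
$\delta''(P'')\le\delta(P)$. Given $b=(c_2,\dots,c_n)$, put
$c=(k_p,c_2,\dots,c_n)$ and $J=\{i\ge2\mid c_i=k_p\}$. Then
\[
(\Delta_cP)|_{x_1=z_p}=\prod_{i\in J}(z_p-x_i)\cdot\Delta_bP'',
\qquad
\deg\Delta_c=|J|+\deg\Delta_b .
\]
Let $\Gamma$ be the product of the last $n-1$ factors of $\Gamma_c$, so that
$\{z_p\}\times\Gamma\subset\Gamma_c$. Since $Z_1\subset Z_i$, the factors of
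$\Gamma$ with $i\in J$ contain $z_p$. Deleting $z_p$ from exactly these
factors gives $\Gamma''_b$. Hence Lemma~\ref{grid}, applied $|J|$ times,
yields
\[
\deg_{\Gamma_c}(\Delta_cP)
\ge\deg_\Gamma\bigl((\Delta_cP)|_{x_1=z_p}\bigr)
=|J|+\deg_{\Gamma''_b}(\Delta_bP'').
\]
Subtracting $\deg\Delta_c$ and taking the maximum over $b$, we get the claim.

\emph{Second step.} By the first step and induction, there is a polynomial
$Q(x_2,\dots,x_n)$ of degree at most $\delta(P)$ which agrees with $P$ on
$\{z_p\}\times\Omega''$. Let $R$ be any polynomial equal to
$(P-Q)/(x_1-z_p)$ on $\Omega'$. Then
\begin{equation}\label{newton}
P=Q+(x_1-z_p)R\quad\text{on }\Omega .
\end{equation}
Lemma~\ref{factor} and \eqref{easy} give
$\delta'(R)+1=\delta(P-Q)\le\delta(P)$. By induction, $R$ can be chosen of
degree at most $\delta(P)-1$. The right hand side of \eqref{newton} then has
degree at most $\delta(P)$.
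\end{proof}

For $Z\subset\zz$ and $m,s\ge0$, write
\[
\Omega_{m,s}(\kb,Z)=
\Omega(\kb;\underbrace{Z,\dots,Z}_m,\underbrace{\zz,\dots,\zz}_s),
\]
and denote the coordinates on this set by $y_1,\dots,y_m,x_1,\dots,x_s$.

\begin{cor}\label{key}
Let $z_p$ be maximal in $Z$. Put $\Omega=\Omega_{m,s}(\kb,Z)$ and
$\Omega'=\Omega_{m,s}(\kb,Z\setminus\{z_p\})$. Then for all $P$
\[
\deg_\Omega\Bigl(\prod_{i=1}^m(y_i-z_p)\cdot P\Bigr)=\deg_{\Omega'}P+m .
\]
\end{cor}

\begin{proof}
Replace both degrees by the corresponding $\delta$, and apply
Lemma~\ref{factor} to $y_1,\dots,y_m$ in turn.
\end{proof}

\section{Characters of the spaces of coinvariants}\label{sec:3}

\subsection{Setting}
Let $\g=\slt$ with standard basis $e,h,f$, and write $x[i]=x\otimes t^i$.
The algebra $U=U(\g[t])$ is graded by the degree in $t$, and $S$ denotes its
antipode. A cyclic module $M=Uw$ is filtered by $M_{\le d}=U_{\le d}w$. Its
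quotient spaces carry the induced filtration. Inequalities between Hilbert
polynomials $\ch_q$ are meant coefficientwise.

Fix $k\ge1$ and $0\le l\le k$. Let $L=L^{(k)}_l(\infty)$ be the irreducible
integrable $\slth$-module of level $k$ whose highest weight vector $v_L$
satisfies $e[0]v_L=0$, $h[0]v_L=lv_L$ and $x[i]v_L=0$ for $i<0$. Then
$L=Uv_L=U/I$ for a graded left ideal $I$. For a $U$-module $M$ put
\[
C(M)=M/S(I)M=(L\otimes M)/\g[t](L\otimes M).
\]
This functor is additive and right exact. Since $S(I)$ is graded, for cyclic
$M$ there is a natural surjection
\begin{equation}\label{surj}
C(\gr M)\longrightarrow\gr C(M).
\end{equation}

Let $V_j$ be the irreducible $\g$-module of dimension $j+1$, with lowest
weight vector $v_j$. On the evaluation module $V_j(z)$ the element $x[i]$
acts as $z^ix$. For $\jb\in\Z_{\ge0}^N$ put
\[
V(\jb)=V_{j_1}(z_1)\otimes\dots\otimes V_{j_N}(z_N),
\qquad
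v(\jb)=v_{j_1}\otimes\dots\otimes v_{j_N}.
\]
The vector $v(\jb)$ is cyclic, and $\gr V(\jb)$ is the fusion product of
\cite{FL}. The \emph{conjugate} of a family of non-negative integers $(j_p)$
is the partition $\mu$ with $\mu_a=\#\{p\mid j_p\ge a\}$.

We set $\qbin{m}{n}=\prod_{i=1}^n(1-q^{m-n+i})/(1-q^i)$ if $0\le n\le m$,
and $\qbin mn=0$ otherwise. For partitions $\mu\subset\lambda$ define
\[
F_{\lambda,\mu}(q)=\prod_{a\ge1}q^{\mu_{a+1}(\lambda_a-\mu_a)}
\qbin{\lambda_a-\mu_{a+1}}{\mu_a-\mu_{a+1}} .
\]
For a partition $\mu$ with at most $k$ parts, the level-restricted Kostka
polynomial is
\begin{equation}\label{kostka}
K^{(k)}_{l,\mu}(q)=\sum_{s_1,\dots,s_k}
q^{\sum_{a,b}\min(a,b)s_as_b+\sum_a\gamma_as_a}
\prod_{a=1}^k\qbin{P_a+s_a}{s_a}.
\end{equation}
The sum is over integers $s_a\ge0$ with $2\sum_aas_a=|\mu|-l$, and
\[
\gamma_a=\max(a-k+l,0),\qquad
P_a=\mu_1+\dots+\mu_a-2\sum_{b=1}^k\min(a,b)s_b-\gamma_a .
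\]
In particular $K^{(k)}_{l,\mu}=0$ unless $|\mu|\equiv l\bmod2$. The
following is the irreducible case, proved in the Appendix.

\begin{prop}[{\cite[Theorem 4.1]{FJKLM1}}]\label{irred}
Let $0\le j_p\le k$, and let $\mu$ be the conjugate of $\jb$. Then
$\ch_qC(\gr V(\jb))=K^{(k)}_{l,\mu}(q)$ and
$\dim C(V(\jb))=K^{(k)}_{l,\mu}(1)$.
\end{prop}

\subsection{Reducible modules}
For $\kb\in\Z_{\ge0}^N$, $Z\subset\zz$ and $m\ge0$, consider the module and
the vector
\begin{equation}\label{M}
M=M(\kb,Z,m)=\bigoplus_{\ab}V(\kb-\ab),
\qquad
w_M=\sum_{\ab}v(\kb-\ab).
\end{equation}
Here $\ab$ runs over the integer vectors with $0\le a_p\le k_p$,
$\sum_pa_p=m$, and $a_p=0$ for $z_p\notin Z$. We filter $M$ by
$M_{\le d}=U_{\le d}w_M$.

The subspace of $M$ of weight $2s+m-\sum_pk_p$ has the basis
\[
v_{\ab,\bb}=\bigotimes_p\frac{e^{b_p}}{b_p!}v_{k_p-a_p}
\qquad\Bigl(b_p\ge0,\quad a_p+b_p\le k_p,\quad\sum_pb_p=s\Bigr).
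\]
The same pairs $(\ab,\bb)$ label the orbits of
$\mathfrak S_m\times\mathfrak S_s$ on $\Omega=\Omega_{m,s}(\kb,Z)$: the point
$z_p$ occurs $a_p$ times among the $y_i$ and $b_p$ times among the $x_i$.
We identify $v_{\ab,\bb}$ with the characteristic function of its orbit.
The weight space then becomes the space of invariant functions on $\Omega$.

\begin{lem}\label{functions}
A vector of this weight space lies in $M_{\le d}$ if and only if the
corresponding function has $\deg_\Omega\le d$. In particular $w_M$ is cyclic.
\end{lem}

\begin{proof}
The element $\tilde h[j]=h[j]+\sum_pk_pz_p^j$ multiplies $v(\kb-\ab)$ by
$\sum_pa_pz_p^j$, and all $f[j]$ kill $w_M$. By the PBW theorem, the part of
$M_{\le d}$ of the given weight is spanned by the vectors
\[
e[i_1]\cdots e[i_s]\,\tilde h[j_1]\cdots\tilde h[j_r]\,w_M
\qquad\Bigl(r\ge0,\quad\sum_\alpha i_\alpha+\sum_\beta j_\beta\le d\Bigr).
\]
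Write $e[i]=\sum_pz_p^ie^{(p)}$, where $e^{(p)}$ acts on the $p$-th factor,
and expand. The above vector is found to be the function
\[
\sum_{\sigma\in\mathfrak S_s}x_{\sigma(1)}^{i_1}\cdots x_{\sigma(s)}^{i_s}
\cdot\prod_{\beta=1}^r\bigl(y_1^{j_\beta}+\dots+y_m^{j_\beta}\bigr).
\]
These polynomials span all invariant polynomials of degree at most $d$.
By averaging, an invariant function with $\deg_\Omega\le d$ is represented
by such a polynomial.
\end{proof}

We now recall the space of coinvariants of \cite{FJKLM2}. Let $Y_r\subset U$
be the right ideal generated by $e[0]^{r+1}$, $f[0]$ and all $x[i]$ with
$i>0$. Let $\Delta_\zz:U\to U^{\otimes N}$ be the homomorphism sending
$x[i]$ to $\sum_p(x\otimes(t+z_p)^i)^{(p)}$. The fusion right ideal is
\[
Y=Y_{k_1}\circledast\dots\circledast Y_{k_N}(\zz)
=\Delta_\zz^{-1}\Bigl(\sum_{p=1}^N
U^{\otimes(p-1)}\otimes Y_{k_p}\otimes U^{\otimes(N-p)}\Bigr).
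\]
In the character $\ch_{q,z}\gr(L/YL)$, the variable $q$ counts the degree
and $z$ counts the eigenvalue of $h[0]$. The next lemma is the case of the
equivalence theorem of \cite{FJKLM1} that we need.

\begin{lem}\label{equiv}
Let $\lambda$ be the conjugate of $\kb$. Then
\[
\ch_{q,z}\gr(L/YL)=\sum_{m\ge0}z^{|\lambda|-m}\ch_q\gr C(M(\kb,\zz,m)).
\]
\end{lem}

\begin{proof}
The generator of $U/S(Y_r)$ is killed by $f$ and $e^{r+1}$. Applying
$f^{r+1}e^{r+1}$, we see that it is killed by $h(h+1)\cdots(h+r)$. So it is a
sum of vectors of weights $0,-1,\dots,-r$, each killed by $f$ and $e^{r+1}$.
Hence $U/S(Y_r)$ is a quotient of $V_0(0)\oplus\dots\oplus V_r(0)$. It is the
whole sum, because the cyclic vector $v_0+\dots+v_r$ is killed by $S(Y_r)$.

Since $\Delta_\zz$ commutes with the antipode, $S(Y)$ is therefore the
annihilator of $w=\sum_\jb v(\jb)$ in $W=\bigoplus_\jb V(\jb)$, where
$0\le j_p\le k_p$. The $h[0]$-eigencomponents of $w$ are the cyclic vectors
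of the modules $M(\kb,\zz,m)$. Thus $W=Uw$, and $W$ is the direct sum of
these modules as a filtered space. The antipode gives an isomorphism of
filtered spaces
\[
L/YL=U/(Y+I)\simeq U/\bigl(S(Y)+S(I)\bigr)=C(W),\qquad uv_L\mapsto S(u)w .
\]
An element killing $w$ kills every $v(\jb)$, so $h[0]Y\subset Y$ and $h[0]$
acts on $L/YL$. The vector $h[0]uv_L$ is sent to $-S(u)h[0]w$. Hence $h[0]$
acts on the summand $C(M(\kb,\zz,m))$ by $|\lambda|-m$.
\end{proof}

\subsection{An exact sequence}

\begin{prop}\label{exact}
Let $m\ge1$, and let $z_p$ be maximal in $Z$ with $k_p\ge1$. Put
\[
M'=M(\kb,Z\setminus\{z_p\},m),\qquad M=M(\kb,Z,m),\qquad
M''=M(\kb-\eb_p,Z,m-1).
\]
There is an exact sequence of graded $U$-modules
\[
0\longrightarrow\gr M'\overset{\iota}{\longrightarrow}\gr M
\overset{\psi}{\longrightarrow}\gr M''\longrightarrow0,
\]
where $\iota$ raises the degree by $m$ and $\psi$ preserves it.
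\end{prop}

\begin{proof}
Separating the summands of \eqref{M} with $a_p=0$ from those with $a_p>0$,
we have $M=M'\oplus M''$. The projection $\psi:M\to M''$ sends $w_M$ to
$w_{M''}$, so $\psi(M_{\le d})=M''_{\le d}$.

Let $\iota:M'\to M$ be multiplication by the non-zero scalar
$\prod_{r\ne p}(z_r-z_p)^{a_r}$ on the summand $V(\kb-\ab)$. It is an
isomorphism of $U$-modules onto $\ker\psi$. On functions it is multiplication
by $\prod_{i=1}^m(y_i-z_p)$. By Lemma~\ref{functions} and
Corollary~\ref{key}, applied in each weight space, we have
$\iota^{-1}(M_{\le d})=M'_{\le d-m}$. Therefore
\[
0\longrightarrow M'_{\le d-m}\longrightarrow M_{\le d}
\longrightarrow M''_{\le d}\longrightarrow0
\]
is exact for every $d$, and the assertion follows.
\end{proof}

\begin{prop}\label{layers}
Let $M=M(\kb,Z,m)$, and let $\lambda$ be the conjugate of
$(k_p)_{z_p\in Z}$. The module $\gr M$ has a filtration by graded submodules
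whose successive quotients are the modules $\gr V(\kb-\ab)$, one for each
$\ab$ in \eqref{M}, with the degree raised by certain integers $d(\ab)$.
For each $\mu\subset\lambda$ with $|\mu|=|\lambda|-m$ we have
\[
\sum_\ab q^{d(\ab)}=F_{\lambda,\mu}(q),
\]
where the sum is over those $\ab$ for which $(k_p-a_p)_{z_p\in Z}$ has
conjugate $\mu$.
\end{prop}

\begin{proof}
We use induction on $m+|Z|$. If $m=0$, then $M=V(\kb)$ and
$F_{\lambda,\lambda}=1$. If $m>|\lambda|$, then $M=0$. Otherwise choose $z_p$
maximal in $Z$. The number $r=k_p$ is the length of $\lambda$, and it is
positive. Proposition~\ref{exact} and the induction hypothesis give the
filtration.

The summands with $a_p=0$ come from $M'$. For them the pair $(\lambda,\mu)$
is replaced by $(\lambda-(1^r),\mu-(1^r))$, and $\iota$ adds
$m=|\lambda|-|\mu|$ to the degree. The other summands come from $M''$, with
the pair $(\lambda-\eb_r,\mu)$. It remains to check that
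\[
F_{\lambda,\mu}=q^{|\lambda|-|\mu|}F_{\lambda-(1^r),\,\mu-(1^r)}
+F_{\lambda-\eb_r,\,\mu},
\]
where the first term is absent if $\mu_r=0$ and the second is absent if
$\mu_r=\lambda_r$. Subtracting $(1^r)$ from both partitions multiplies the
$a$-th factor of $F_{\lambda,\mu}$ by $q^{\mu_a-\lambda_a}$ for $a<r$.
Subtracting $\eb_r$ from $\lambda$ leaves these factors unchanged. After
they are cancelled, the identity is the $q$-Pascal rule
\[
\qbin{\lambda_r}{\mu_r}
=q^{\lambda_r-\mu_r}\qbin{\lambda_r-1}{\mu_r-1}+\qbin{\lambda_r-1}{\mu_r}.
\qedhere
\]
\end{proof}

\subsection{Character formulas}

\begin{thm}[{\cite[Theorem 3.1]{FJKLM2}}]\label{thm}
Let $z_1,\dots,z_N$ be distinct, let $1\le k_p\le k$ and $0\le l\le k$, and
let $\lambda$ be the conjugate of $\kb$. Then
\[
\ch_{q,z}\gr(L/YL)=
\sum_{\substack{\mu\subset\lambda\\ |\mu|\equiv l\bmod2}}
z^{|\mu|}q^{\sum_{a=1}^{k-1}\mu_{a+1}(\lambda_a-\mu_a)}
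\prod_{a=1}^k\qbin{\lambda_a-\mu_{a+1}}{\mu_a-\mu_{a+1}}
\cdot K^{(k)}_{l,\mu}(q).
\]
Moreover, \eqref{surj} is an isomorphism for each $M=M(\kb,\zz,m)$.
\end{thm}

\begin{proof}
By \eqref{surj}, the right exactness of $C$, and
Propositions~\ref{layers} and~\ref{irred},
\[
\ch_q\gr C(M)\le\ch_qC(\gr M)
\le\sum_\ab q^{d(\ab)}\ch_qC(\gr V(\kb-\ab))
=\sum_{\substack{\mu\subset\lambda\\ |\mu|=|\lambda|-m}}
F_{\lambda,\mu}(q)K^{(k)}_{l,\mu}(q).
\]
Since $C(M)=\bigoplus_\ab C(V(\kb-\ab))$, Proposition~\ref{irred} shows that
the two ends are equal at $q=1$. So both inequalities are equalities. Now
apply Lemma~\ref{equiv}.
\end{proof}

Let $X_{n\lambda}(q,z)$ be the sum over $m$ of $z^{|\lambda|-m}$ times the
graded multiplicity of $V_n$ in $\gr M(\kb,\zz,m)$.

\begin{cor}[{\cite[Theorem 3.2]{FJKLM2}}]\label{alt}
The character $\ch_{q,z}\gr(L/YL)$ is equal to
\[
\sum_{i\ge0}q^{(k+2)i^2+(l+1)i}X_{2(k+2)i+l,\lambda}(q,z)
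-\sum_{i>0}q^{(k+2)i^2-(l+1)i}X_{2(k+2)i-l-2,\lambda}(q,z).
\]
\end{cor}

\begin{proof}
If $\jb$ has conjugate $\mu$, the graded multiplicity of $V_n$ in
$\gr V(\jb)$ is the unrestricted Kostka polynomial $K_{n,\mu}(q)$, in the
cocharge normalization \cite{K}. Proposition~\ref{layers} therefore gives
$X_{n\lambda}=\sum_{\mu\subset\lambda}z^{|\mu|}F_{\lambda,\mu}K_{n,\mu}$.
By \cite[(6.8)]{SS}, the displayed alternating sum with $K_{n,\mu}$ in place
of $X_{n\lambda}$ equals $K^{(k)}_{l,\mu}$. Substitute this into
Theorem~\ref{thm}.
\end{proof}

\begin{rem}
The tensor product of the $\sltr$-modules $S^{k_p}\C^3$ is generated from
its lowest weight vector by the commuting currents $e_{13}[i]$ and
$e_{23}[i]$. Expanding a monomial in these currents as in
Lemma~\ref{functions}, we obtain a symmetrized monomial in the $y_i$ times a
symmetrized monomial in the $x_i$. So its weight spaces are the same
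filtered spaces of functions on the sets $\Omega_{m,s}(\kb,\zz)$. This
explains the role of $\sltr$ in \cite{FJKLM2}, and shows that our
$X_{n\lambda}$ agrees with the one defined there.
\end{rem}

\appendix
\section{The irreducible case}

We prove Proposition~\ref{irred} by the method of \cite{FJKLM1}, which
combines the relations of \cite{FF} with the filtration of \cite{FS}. Put
$V=V(\jb)$, $v=v(\jb)$ and $e(u)=\sum_{i\ge0}e[i]u^i$. Three standard facts
are used.
\begin{enumerate}
\item[(a)] In $L$ we have $e[1]^{k-l+1}v_L=0$ and $e(u)^{k+1}v_L=0$
\cite{LP}.
\item[(b)] The dimension of $C(V)=(L\otimes V)/\g[t](L\otimes V)$ is the
coefficient of $[l]$ in the product $[j_1]\cdots[j_N]$ in the level $k$
Verlinde algebra of $\slt$ \cite{TUY,B}.
\item[(c)] This coefficient equals $K^{(k)}_{l,\mu}(1)$ \cite{SS}.
\end{enumerate}
By (b), (c) and \eqref{surj}, it is enough to prove that
$\ch_qC(\gr V)\le K^{(k)}_{l,\mu}(q)$.

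Since $h[0]+l\in S(I)$, the space $C(\gr V)$ is spanned by the vectors
$e[i_1]\cdots e[i_s]v$ with $2s=|\mu|-l$. We may assume $s\in\Z_{\ge0}$. A
linear form $\theta$ on $C(\gr V)$ is determined by the symmetric polynomial
\[
G(u_1,\dots,u_s)=\theta\bigl(e(u_1)\cdots e(u_s)v\bigr),
\]
and this correspondence preserves degrees. Set $a$ of the variables in $G$
equal to $u$. The result has the following properties.
\begin{enumerate}
\item[(i)] It vanishes if $a>k$.
\item[(ii)] It is divisible by $u^{a+\gamma_a}$.
\item[(iii)] Its degree in $u$ is at most $\mu_1+\dots+\mu_a-a$.
\end{enumerate}
Property (i) follows from (a). Since $e[0]$ and $e[1]^{k-l+1}$ lie in
$S(I)$, in each monomial of $G$ all $s$ exponents are positive and at most
$k-l$ of them equal $1$. This gives (ii). For (iii), note that on $V$ we have
$e(u)=\sum_pe^{(p)}/(1-z_pu)$ and $(e^{(p)})^{j_p+1}=0$. Hence
$\prod_p(1-z_pu)^{\min(a,j_p)}e(u)^a$ is a polynomial in $u$ of degree at
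most $\sum_p\min(a,j_p)-a=\mu_1+\dots+\mu_a-a$. Each coefficient of $e(u)^a$
beyond this degree acts on $V$ as a linear combination of the preceding
ones, and so acts by zero on $\gr V$.

For a partition $\nu$ of $s$, let $G_\nu$ be obtained from $G$ by setting
$\nu_1$ variables equal to $u_1$, the next $\nu_2$ equal to $u_2$, and so on.
Filter the space of all $G$ by the subspaces
\[
\mathcal G_\nu=\{G\mid G_{\nu'}=0\text{ for all }\nu'>\nu
\text{ in the lexicographic order}\}.
\]
The map $G\mapsto G_\nu$ is injective on the $\nu$-th successive quotient.
By (i) only partitions with $\nu_1\le k$ contribute. Let $s_a$ be the number
of parts of $\nu$ equal to $a$.

Take $G\in\mathcal G_\nu$ and $i<j$. Specialize $G$ as for $G_\nu$, but leave
the variables $\xi_1,\dots,\xi_{\nu_j}$ of the $j$-th group free, and call the
result $H$. Putting $\xi_1=u_i$ corresponds to a partition greater than
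$\nu$, so $H|_{\xi_1=u_i}=0$. Differentiate this identity in $u_i$. By the
symmetry of $G$ in its $\nu_i+1$ equal arguments, we get
$(\partial H/\partial\xi_1)|_{\xi_1=u_i}=0$. Thus $H$ is divisible by
$\prod_\alpha(\xi_\alpha-u_i)^2$. Together with (ii), this gives
\[
G_\nu=\prod_iu_i^{\nu_i+\gamma_{\nu_i}}\prod_{i<j}(u_i-u_j)^{2\nu_j}\cdot R .
\]
The factor in front of $R$ has degree
$\sum_{a,b}\min(a,b)s_as_b+\sum_a\gamma_as_a$. The polynomial $R$ is
symmetric in the $s_a$ variables $u_i$ with $\nu_i=a$, and by (iii) its
degree in each of them is at most $P_a$.

If $R\ne0$, then $P_a\ge0$ whenever $s_a>0$. It follows that $P_a\ge0$ for
all $1\le a\le k$, because $P_0=P_k=0$ and
\[
2P_a-P_{a-1}-P_{a+1}=\mu_a-\mu_{a+1}+\delta_{a,k-l}\ge0
\qquad(0<a<k,\ s_a=0).
\]
Hence the space of possible $R$ has Hilbert polynomial at most
$\prod_{a=1}^k\qbin{P_a+s_a}{s_a}$. Summing over $\nu$, we obtain
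\eqref{kostka} as an upper bound for $\ch_qC(\gr V)$. \qed

\begin{thebibliography}{FJKLM2}

\bibitem[A]{A} N. Alon,
Combinatorial Nullstellensatz,
Combin. Probab. Comput. {\bf 8} (1999), 7--29.

\bibitem[B]{B} A. Beauville,
Conformal blocks, fusion rules and the Verlinde formula,
Israel Math. Conf. Proc. {\bf 9} (1996), 75--96.

\bibitem[BG]{BG} N. Bergeron and A. Garsia,
On certain spaces of harmonic polynomials,
Contemp. Math. {\bf 138} (1992), 51--86.

\bibitem[CC]{CC} E. Carlsson and R. Chou,
A descent basis for the Garsia--Procesi module,
arXiv:2403.16278.

\bibitem[FF]{FF} B. Feigin and E. Feigin,
$Q$-characters of the tensor products in $\slt$-case,
arXiv:math/0201111.

\bibitem[FJKLM1]{FJKLM1} B. Feigin, M. Jimbo, R. Kedem, S. Loktev and T. Miwa,
Spaces of coinvariants and fusion product I. From equivalence theorem to
Kostka polynomials,
Duke Math. J. {\bf 125} (2004), 549--588; arXiv:math/0205324.

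\bibitem[FJKLM2]{FJKLM2} B. Feigin, M. Jimbo, R. Kedem, S. Loktev and T. Miwa,
Spaces of coinvariants and fusion product II. $\slth$ character formulas in
terms of Kostka polynomials,
J. Algebra {\bf 279} (2004), 147--179; arXiv:math/0208156.

\bibitem[FJLM]{FJLM} B. Feigin, M. Jimbo, S. Loktev and T. Miwa,
Two character formulas for $\slth$ spaces of coinvariants,
arXiv:math/0211354.

\bibitem[FL]{FL} B. Feigin and S. Loktev,
On generalized Kostka polynomials and quantum Verlinde rule,
arXiv:math/9812093.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky,
Functional models for the representations of current algebras and the
semi-infinite Schubert cells,
Funct. Anal. Appl. {\bf 28} (1994), 55--72.

\bibitem[GP]{GP} A. Garsia and C. Procesi,
On certain graded $S_n$-modules and the $q$-Kostka polynomials,
Adv. Math. {\bf 94} (1992), 82--138.

\bibitem[K]{K} R. Kedem,
Fusion products, cohomology of $GL_N$ flag manifolds and Kostka polynomials,
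Int. Math. Res. Not. (2004); arXiv:math/0312478.

\bibitem[KM]{KM} A. Khoroshkin and I. Makedonskyi,
On fusion product and $N!/k$-conjecture,
arXiv:2610.07461.

\bibitem[LP]{LP} J. Lepowsky and M. Primc,
Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$,
Contemp. Math. {\bf 46}, Amer. Math. Soc., 1985.

\bibitem[RYZ]{RYZ} B. Rhoades, T. Yu and Z. Zhao,
Harmonic bases for generalized coinvariant algebras,
arXiv:2004.00767.

\bibitem[SS]{SS} A. Schilling and M. Shimozono,
Fermionic formulas for level-restricted generalized Kostka polynomials and
coset branching functions,
Comm. Math. Phys. {\bf 220} (2001), 105--164.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada,
Conformal field theory on universal family of stable curves with gauge
symmetries,
Adv. Stud. Pure Math. {\bf 19} (1989), 459--566.

\end{thebibliography}
\end{document}
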